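\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\divi}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Exceptional singularities on Fano varieties]{Boundedness of exceptional singularities on Fano varieties}
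\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the $\epsilon$-lc exceptional singularities lying on $n$-dimensional Fano varieties form a bounded family. This holds in the Zariski topology, and nothing is assumed about the other singularities of the Fano variety. Without the global hypothesis, such singularities are bounded only up to deformation. We deduce that in every dimension $n\geq 3$ there are isolated canonical hypersurface singularities which occur on no Fano variety. We also bound the number of exceptional points of a variety of Fano type in terms of its dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\cc$.

Shokurov's theory of complements \cite{Sho00} divides klt singularities and Fano varieties into two classes, the exceptional ones and the others, and predicts that the exceptional ones are bounded. Among Du Val singularities, $E_6$, $E_7$ and $E_8$ are exceptional, while the series $A_k$ and $D_k$ are not. For Fano varieties the prediction is a theorem of Birkar \cite{Bir19}. For singularities it is known in a weaker form. An exceptional singularity has a $\delta$-plt blow-up, with $\delta$ depending only on the dimension \cite{HLS19}, so the $\epsilon$-lc exceptional singularities are bounded up to deformation by a theorem of Han, Liu and Moraga \cite[Theorem 1.1]{HLM20}. The same conclusion now holds for all klt singularities whose local volume is bounded away from zero \cite{XZ24,HLQ24}.

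These results control a cone to which the singularity degenerates. They do not control the terms of higher order, and so they do not bound invariants such as the Tjurina number. Examples in which these invariants are unbounded are given in \cite[Section 3]{HLM20}, and Example~\ref{ex:main} below shows that this happens for exceptional singularities too.

Two questions remain. Are exceptional singularities bounded, and not only up to deformation, if they lie on Fano varieties? Is this a restriction at all, or does every isolated klt singularity lie on a Fano variety? The boundedness of $\epsilon$-lc Fano varieties \cite{Bir21} answers neither question, since the Fano variety may be very singular away from the given point. Indeed, klt Fano varieties are not even birationally bounded \cite{Lin03,Oka09}. Our main result answers the first question:

\begin{theorem}\label{thm:main}
Let $n\geq 2$ be an integer and $\epsilon$ a positive real number. Then there is a bounded set $\mathcal{F}$ of projective varieties with the following property.

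Let $X$ be a normal projective variety of dimension $n$ such that $-K_X$ is $\qq$-Cartier, nef and big. Let $x\in X$ be an $\epsilon$-lc exceptional singularity. Then a Zariski open neighborhood of $x$ is isomorphic to an open subset of a member of $\mathcal{F}$.
\end{theorem}

Here $X$ need not be lc away from $x$. Theorem~\ref{thm:pairs} is a version for pairs, which also applies to every log Calabi--Yau pair that is not klt. Neither of the two hypotheses on $x$ can be dropped, by Example~\ref{ex:cones}.

Since the theorem concerns Zariski neighborhoods, a single exceptional point constrains the whole variety:

\begin{corollary}\label{cor:birational}
Let $n\geq 2$ be an integer and $\epsilon$ a positive real number. The normal projective varieties of dimension $n$ which have nef and big anticanonical divisor, and at least one $\epsilon$-lc exceptional point, are birationally bounded.
\end{corollary}

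Every klt surface singularity lies on a klt Fano variety, as does every quasi-homogeneous klt singularity. Theorem~\ref{thm:main} shows that this fails for isolated singularities in all higher dimensions, which answers the second question:

\begin{theorem}\label{thm:non-occurrence}
For every $n\geq 3$ there is an $n$-dimensional isolated canonical hypersurface singularity which is not formally isomorphic to a point of any normal projective variety with nef and big anticanonical divisor. For $n=3$ one can take
\[
\{x_1^2+x_2^9+y^5+y^2z^3+z^k=0\}\subset\af^4
\]
at the origin, for any sufficiently large $k$.
\end{theorem}

A klt Fano threefold can have arbitrarily many nodes (Example~\ref{ex:nodes}). For exceptional points we obtain a bound which involves neither $\epsilon$ nor the Picard number:

\begin{theorem}\label{thm:count}
Let $n\geq 2$ be an integer. Then there are an integer $C$ and a bounded set $\mathcal{F}$ of projective varieties, both depending only on $n$, such that for every $n$-dimensional variety $X$ of Fano type,
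\begin{enumerate}
\item $X$ has at most $C$ exceptional points, and
\item all but at most two of them lie in an open subset of $X$ which is isomorphic to an open subset of a member of $\mathcal{F}$.
\end{enumerate}
\end{theorem}

Let us outline the proof of Theorem~\ref{thm:main}. Suppose that $(Y,\Lambda)$ is a log Calabi--Yau pair which is lc at an exceptional point $x$, and that $Y\rightarrow Z$ is a contraction with $\dim Z>0$. Adding the pull-back of a divisor on $Z$, we can make $x$ an isolated point of the non-klt locus. A connectedness argument then shows that the fiber through $x$ contains no other non-klt point. Consequently, a minimal model program in which every contracted curve meets a non-klt divisor never touches $x$, and it ends with a Fano variety and not with a fibration.

We apply this twice. The first application removes the non-klt locus of $X$. The second removes the divisors of small log discrepancy, which are lc places of a bounded complement. We are left with a $\delta$-lc log Fano pair containing a neighborhood of $x$, and this is bounded by \cite{Bir21}.

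The connectedness argument is a form of the Koll\'ar--Shokurov principle for log Calabi--Yau pairs; see \cite[Section 4.4]{Kol13} and \cite{FS23,Bir24} for general statements. The use of complements to turn small log discrepancies into lc places is due to Birkar \cite{Bir19,Bir21}.

\section{Preliminaries}

This section fixes the terminology, states the theorems that we quote, and proves the connectedness lemma. Our references for the minimal model program are \cite{KM98,Kol13}. Points are closed points, and divisors have rational coefficients.

\subsection{Singularities}

\begin{definition}
A \emph{pair} $(X,\Delta)$ is a normal variety $X$ with an effective divisor $\Delta$ such that $K_X+\Delta$ is $\qq$-Cartier. We allow coefficients larger than one. The log discrepancy of a prime divisor $E$ over $X$ is denoted by $a_E(X,\Delta)$. The pair is \emph{lc}, \emph{klt} or \emph{$\epsilon$-lc} if all log discrepancies are $\geq 0$, $>0$ or $\geq\epsilon$, respectively. It has one of these properties \emph{at} a point if it has it on a neighborhood of that point. We write $\Nklt(X,\Delta)$ for the closed set of points at which the pair is not klt.

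A projective variety $X$ is of \emph{Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Equivalently, there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_\qq 0$ and $\Delta$ big. A \emph{contraction} is a projective morphism $f\colon X\rightarrow Z$ of normal varieties with $f_*\oo_X=\oo_Z$.
\end{definition}

\begin{definition}\label{def:exceptional}
Let $X$ be a normal variety of dimension at least two, and $B$ an effective divisor. A point $x\in X$ is an \emph{exceptional point} of $(X,B)$ if
\begin{itemize}
\item $K_X+B$ is $\qq$-Cartier near $x$ and $(X,B)$ is klt at $x$, and
\item every pair $(X,B')$ with $B'\geq B$, which is defined near $x$ and lc at $x$, is klt on a punctured neighborhood of $x$.
\end{itemize}
When $B=0$ we also say that $x\in X$ is an \emph{exceptional singularity}.
\end{definition}

\begin{remark}
Shokurov \cite{Sho00} asks that every such $(X,B')$ have at most one lc place whose center contains $x$. This implies the condition above, so our theorems apply to all singularities which are exceptional in his sense. Indeed, suppose that $(X,B')$ has an lc center of positive dimension through $x$. Adding a suitable multiple of a sum of general divisors through $x$, we keep the pair lc and obtain a second lc place, with center $x$.
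\end{remark}

\subsection{Families and boundedness}

A set of projective varieties is \emph{bounded} if its members are isomorphic to fibers of one projective morphism of schemes of finite type. It is \emph{birationally bounded} if its members are birational to members of a bounded set.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{Bir21}}]\label{thm:bab}
Let $n$ be a positive integer and $\delta$ a positive real number. The projective varieties $X$ of dimension $n$ which admit a $\delta$-lc pair $(X,\Delta)$ with $K_X+\Delta\sim_\qq 0$ and $\Delta$ big form a bounded set.
\end{theorem}

\begin{lemma}\label{lem:family}
Let $\mathcal{F}$ be a bounded set of normal projective varieties of dimension $n\geq 2$. Then there is an integer $C$ such that for every $X\in\mathcal{F}$,
\begin{enumerate}
\item $X$ has at most $C$ exceptional points, and
\item every isolated hypersurface singularity of $X$ has Tjurina number at most $C$.
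\end{enumerate}
\end{lemma}

\begin{proof}
By Noetherian induction, we may assume that $\mathcal{F}$ consists of fibers $X_t\subset\pp^r$ of a family over a variety $T$, and that the $X_t$ have log resolutions $\mu_t\colon W_t\rightarrow X_t$ which form a family.

Call a hyperplane $H$ \emph{good} for $X_t$ if the sum of $\mu_t^*H$ and the reduced exceptional divisor of $\mu_t$ is a reduced divisor with simple normal crossings. The pairs $(t,H)$ which are not good form a constructible set. By Bertini's theorem, the closure $\Sigma_t$ of its fiber over $t$ is a proper subset of the dual projective space. The number of irreducible components of $\Sigma_t$ is bounded.

If $H$ is good and passes through a klt point $x\in X_t$, then $(X_t,H|_{X_t})$ is lc at $x$, and it is not klt along a divisor through $x$. Hence no good hyperplane contains an exceptional point. The hyperplanes through an exceptional point therefore form an irreducible component of $\Sigma_t$, which proves (1).

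The Tjurina number of an isolated hypersurface singularity $x\in X_t$ is the length at $x$ of the subscheme defined by the $n$-th Fitting ideal of $\Omega_{X_t}$. These subschemes are the fibers of a scheme of finite type over $T$. The lengths of their isolated points are bounded by Noetherian induction, which proves (2).
\end{proof}

\subsection{Minimal models and complements}

We have to run minimal model programs on varieties which are not $\qq$-factorial, because a $\qq$-factorialization may modify the exceptional points. Recall that a klt pair has a log canonical model over the target of any projective birational morphism \cite[Theorem 1.2]{BCHM10}.

\begin{theorem}[{\cite{BCHM10}, \cite[Theorem 1.7]{HH20}}]\label{thm:mmp}
Let $(Y,\Gamma)$ be a projective klt pair, not necessarily $\qq$-factorial, such that $K_Y+\Gamma$ is not pseudoeffective. Then there are birational maps
\[
Y=Y_0\dashrightarrow Y_1\dashrightarrow\dots\dashrightarrow Y_m
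\]
which extract no divisors, and contractions $f_i\colon Y_i\rightarrow Z_i$ of projective varieties for $0\leq i\leq m$, with the following properties. Let $\Gamma_i$ be the push-forward of $\Gamma$ to $Y_i$. Then
\begin{enumerate}
\item $-(K_{Y_i}+\Gamma_i)$ is $\qq$-Cartier and ample over $Z_i$,
\item for $i<m$, the morphism $f_i$ is birational and $(Y_{i+1},\Gamma_{i+1})$ is the log canonical model of $(Y_i,\Gamma_i)$ over $Z_i$, and
\item $\dim Z_m<\dim Y$.
\end{enumerate}
\end{theorem}

Log discrepancies do not decrease along this sequence. Moreover, $Y_i\dashrightarrow Y_{i+1}$ is an isomorphism over the open subset of $Z_i$ over which $f_i$ is an isomorphism.

\begin{lemma}\label{lem:complement}
Let $n$ and $\ell$ be positive integers. Then there is a positive integer $N=N(n,\ell)$ with the following property. Let $(Y,\Delta)$ be a $\qq$-factorial projective klt pair of dimension $n$, with $Y$ of Fano type and $K_Y+\Delta\sim_\qq0$. Let $0\leq D\leq\Delta$ be a divisor each of whose coefficients lies in $\frac1\ell\mathbb{Z}$ or has the form $1-\frac1m$ with $m$ a positive integer. Then there is an lc pair $(Y,\Lambda)$ with $\Lambda\geq D$ and $N(K_Y+\Lambda)\sim0$.
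\end{lemma}

\begin{proof}
If $-(K_Y+D)$ is nef, this is \cite[Theorem 1.7]{Bir19}, applied to the hyperstandard set associated with $\{0,\frac1\ell,\dots,1\}$. In general $-(K_Y+D)\sim_\qq\Delta-D$ is effective. Since $Y$ is of Fano type, a minimal model program for this divisor ends with a variety $Y'$ of Fano type on which $-(K_{Y'}+D')$ is nef. The pair $(Y',D')$ is klt, because $(Y',\Delta')$ is crepant to $(Y,\Delta)$. Take $\Lambda'\geq D'$ as in the nef case, and let $K_Y+\Lambda$ be the crepant pull-back of $K_{Y'}+\Lambda'$. For every prime divisor $E$ on $Y$ we have
\[
a_E(Y',\Lambda')\leq a_E(Y',D')\leq a_E(Y,D).
\]
Thus $\Lambda\geq D$.
\end{proof}

\subsection{Exceptional points and non-klt loci}

We use Koll\'ar's torsion freeness theorem in the following form.

\begin{theorem}[{\cite[Corollary 10.15]{Kol95}}]\label{thm:torsion-free}
Let $g\colon W\rightarrow Z$ be a surjective morphism of projective varieties, with $W$ smooth. Let $L$ be a Cartier divisor with $L\sim_\qq K_W+F+g^*M$, where $(W,F)$ is a klt pair with simple normal crossings and $M$ is a $\qq$-Cartier divisor on $Z$. Then $R^ig_*\oo_W(L)$ is torsion free for every $i$.
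\end{theorem}

\begin{lemma}\label{lem:connected}
Let $(Y,\Lambda)$ be a projective pair with $K_Y+\Lambda\sim_\qq0$, and let $f\colon Y\rightarrow Z$ be a contraction onto a projective variety of positive dimension. Let $x\in Y$ be a point such that
\begin{itemize}
\item $(Y,\Lambda)$ is lc at $x$, and
\item $x$ is an exceptional point of $(Y,B)$ for some $0\leq B\leq\Lambda$.
\end{itemize}
Then $\Nklt(Y,\Lambda)\cap f^{-1}(f(x))\subseteq\{x\}$.
\end{lemma}

\begin{proof}
Let $z=f(x)$, and let $H$ be an effective Cartier divisor on $Z$ containing $z$. Let $t\geq0$ be the log canonical threshold at $x$ of $f^*H$ with respect to $(Y,\Lambda)$. By Definition~\ref{def:exceptional}, there is a neighborhood $U$ of $x$ such that $(Y,\Lambda+tf^*H)$ is klt on $U\setminus\{x\}$.

Fix a log resolution $\mu\colon W\rightarrow Y$ of $(Y,\Lambda+f^*H)$. Being klt on $U\setminus\{x\}$ amounts to finitely many strict inequalities on $W$. So there is a rational number $t'>t$ such that, with $\Lambda'=\Lambda+t'f^*H$, the pair $(Y,\Lambda')$ is still klt on $U\setminus\{x\}$. It is not klt at $x$. Hence $x$ is an isolated point of $\Nklt(Y,\Lambda')$.

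Write $K_W+\Lambda_W=\mu^*(K_Y+\Lambda')$ and set $L=-\lfloor\Lambda_W\rfloor$. The multiplier ideal $\mathcal{J}=\mu_*\oo_W(L)$ defines a subscheme $T\subset Y$ with support $\Nklt(Y,\Lambda')$. Thus $T$ is a disjoint union $T_x\sqcup T'$, where $T_x$ has support $\{x\}$. We have
\[
L\sim_\qq K_W+\{\Lambda_W\}-t'(f\circ\mu)^*H.
\]
By Theorem~\ref{thm:torsion-free}, the sheaf $R^1(f\circ\mu)_*\oo_W(L)$ is torsion free. By the Leray spectral sequence it contains $R^1f_*\mathcal{J}$, so the last term of the exact sequence
\[
\oo_Z\longrightarrow f_*\oo_T\longrightarrow R^1f_*\mathcal{J}
\]
is torsion free.

Let $e$ be the section of $f_*\oo_T$ which equals $1$ on $T_x$ and $0$ on $T'$. It is supported at $z$, so it is torsion because $\dim Z>0$. Therefore its germ at $z$ is the image of some $\varphi\in\oo_{Z,z}$. Evaluating at $x$ gives $\varphi(z)=1$, while a point of $T'\cap f^{-1}(z)$ would give $\varphi(z)=0$. So $T'$ does not meet $f^{-1}(z)$. The lemma follows, since $\Nklt(Y,\Lambda)\subseteq\Nklt(Y,\Lambda')$.
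\end{proof}

\section{Examples}

The first two examples show that the hypotheses of our theorems are needed. The third introduces the singularities of Theorem~\ref{thm:non-occurrence}.

\begin{example}\label{ex:cones}
Let $R$ be a finitely generated graded domain with $R_0=\cc$, whose degrees have no common factor, and suppose that $\Spec R$ is klt. Let $X=\Proj R[t]$ with $\deg t=1$, and let $E=\{t=0\}$. Then $E$ is ample, $(X,E)$ is plt, and $K_X+E\sim_\qq-aE$, where $a>0$ is the log discrepancy of the valuation defined by the grading. So every quasi-homogeneous klt singularity lies on a klt Fano variety. This includes all klt surface singularities.

In particular, the canonical threefold singularities $\{xy=z^2+w^k\}$ all lie on klt Fano threefolds. They are deformations of the single cone $\{xy=z^2\}\subset\af^4$, but their Tjurina numbers are unbounded. Hence Theorem~\ref{thm:main} fails for singularities which are not exceptional.

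Next, let $G\subset{\rm SL}_2(\cc)$ be the binary icosahedral group, and let $\mu_m$ act on $\af^2$ by scalars, with $m$ prime to $30$. The singularities $\af^2/(G\times\mu_m)$ are exceptional, and their multiplicities are unbounded. Hence the $\epsilon$-lc condition is needed as well.
\end{example}

\begin{example}\label{ex:nodes}
Let $F(z_0,z_1,z_2)$ be the equation of a nodal plane curve of degree $d\geq2$. The hypersurface
\[
X=\{xy=F(z_0,z_1,z_2)\}\subset\pp(1,d-1,1,1,1)
\]
is a klt Fano threefold with $-K_X=\oo_X(3)$. It has a node for every node of the curve. So the number of singular points of a klt Fano threefold is not bounded.
\end{example}

\begin{example}\label{ex:main}
Fix $n\geq3$. Set $M_1=10$ and $M_{j+1}=M_j(M_j+1)$, and define
\[
a_1=2,\qquad a_{j+1}=M_j+1\quad(1\leq j\leq n-3),\qquad a_{n-1}=M_{n-2}-1.
\]
Exponents of this kind, modeled on Sylvester's sequence, are used in \cite{BGK05}. By induction on $j$, for $1\leq j\leq n-2$ we have
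\[
M_j=5a_1\cdots a_j\qquad\text{and}\qquad\frac25+\frac1{a_1}+\dots+\frac1{a_j}=1-\frac1{M_j}.
\]
In particular $5,a_1,\dots,a_{n-1}$ are pairwise coprime, and $a_{n-1}$ is the largest of the $a_i$. Let $Q=a_1\cdots a_{n-1}$, so that $5Q=M_{n-2}(M_{n-2}-1)$. The second identity gives
\begin{equation}\label{eq:weights}
\sum_{i=1}^{n-1}\frac{5Q}{a_i}+2Q-5Q=1.
\end{equation}

Give $x_i$ the weight $5Q/a_i$, and give $y$ and $z$ the weight $Q$. Then
\[
F_0=x_1^{a_1}+\dots+x_{n-1}^{a_{n-1}}+y^2(y^3+z^3)
\]
is homogeneous of weight $5Q$. For $k\geq6$, consider the hypersurfaces
\[
X_0=\{F_0=0\}\subset\af^{n+1},\qquad X_k=\{F_0+z^k=0\}\subset\af^{n+1}.
\]
For $n=3$ we have $(a_1,a_2)=(2,9)$, as in Theorem~\ref{thm:non-occurrence}.

The singular locus of $X_0$ is the $z$-axis, so $X_0$ is normal. The derivatives of $F_0+z^k$ with respect to $y$ and $z$ are $y(5y^3+2z^3)$ and $z^2(3y^2+kz^{k-3})$, and they have no common factor. So $0\in X_k$ is an isolated singularity. The polynomial $F_0+z^k$ and its derivatives lie in the ideal $(x_1,\dots,x_{n-1},y,z^{k-1})$. Hence the Tjurina number of $0\in X_k$ is at least $k-1$.

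We will see in Section~\ref{sec:non-occurrence} that $0\in X_k$ is canonical and exceptional. By Lemma~\ref{lem:family}, canonical exceptional singularities of dimension $n$ are therefore not bounded, even up to formal isomorphism. This way of producing unbounded Tjurina numbers, by adding a term of high order to a cone with non-isolated singularities, is taken from \cite[Section 3]{HLM20}.
\end{example}

\section{Boundedness of exceptional singularities on Fano varieties}

In this section we prove Theorem~\ref{thm:main} and Theorem~\ref{thm:count}. Both follow from the next statement, which allows a boundary and treats several points at once.

\begin{theorem}\label{thm:pairs}
Let $n\geq2$ and $\ell$ be positive integers, and $\epsilon$ a positive real number. Then there is a positive real number $\delta$, depending only on $n$, $\ell$ and $\epsilon$, with the following property. Let $(X,\Delta)$ be a projective pair of dimension $n$, and $P\subset X$ a non-empty finite set, such that
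\begin{itemize}
\item $K_X+\Delta\sim_\qq0$,
\item $\Delta$ is big or $(X,\Delta)$ is not klt,
\item $(X,\Delta)$ is $\epsilon$-lc at every point of $P$, and
\item there is a divisor $0\leq B\leq\Delta$, with $\ell B$ integral, such that every point of $P$ is an exceptional point of $(X,B)$.
\end{itemize}
Then there is a projective $\delta$-lc pair $(X',\Delta')$, with $K_{X'}+\Delta'\sim_\qq0$ and $\Delta'$ big, such that an open neighborhood of $P$ in $(X,\Delta)$ is isomorphic, as a pair, to an open subset of $(X',\Delta')$.

In particular, $X'$ belongs to a bounded set depending only on $n$, $\ell$ and $\epsilon$.
\end{theorem}

We first isolate the minimal model program, which is used twice.

\begin{proposition}\label{prop:mmp}
Let $(Y,\Gamma)$ be a projective $\delta$-lc pair with $0<\delta<1$. Let $S\neq0$ and $\Lambda$ be effective divisors on $Y$, and $P\subset Y\setminus\Supp S$ a non-empty finite set. Assume that
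\begin{enumerate}
\item $K_Y+\Gamma+S\sim_\qq0$ and $K_Y+\Lambda\sim_\qq0$,
\item every component of $S$ has coefficient at least one in $\Lambda$,
\item $(Y,\Lambda)$ is lc at every point of $P$, and
\item there is $0\leq B\leq\Lambda$ such that every point of $P$ is an exceptional point of $(Y,B)$.
\end{enumerate}
Then there is a projective $\delta$-lc pair $(X',\Delta')$, with $K_{X'}+\Delta'\sim_\qq0$ and $\Delta'$ big, such that an open neighborhood of $P$ in $(Y,\Gamma)$ is isomorphic to an open subset of $(X',\Delta')$.
\end{proposition}

\begin{proof}
The divisor $K_Y+\Gamma\sim_\qq-S$ is not pseudoeffective. Let $f_i\colon Y_i\rightarrow Z_i$, for $0\leq i\leq m$, be as in Theorem~\ref{thm:mmp}, and denote push-forwards to $Y_i$ by a subscript. Conditions (1) and (2) hold on every $Y_i$. In particular $K_{Y_i}+\Lambda_i$ is $\qq$-Cartier, $S_i$ is $\qq$-Cartier and ample over $Z_i$, and
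\[
\Supp S_i\subseteq\Nklt(Y_i,\Lambda_i).
\]

We prove by induction on $i$ that $Y\dashrightarrow Y_i$ is an isomorphism near $P$. Suppose that this holds for $i$. Then $P$ does not meet $\Supp S_i$, and conditions (3) and (4) hold on $Y_i$. Assume that $\dim Z_i>0$, and let $x\in P$. By Lemma~\ref{lem:connected}, the fiber of $f_i$ through $x$ does not meet $\Supp S_i$. Since $S_i$ is ample over $Z_i$, this fiber is finite. As $f_i$ is a contraction, it is an isomorphism over a neighborhood of $f_i(x)$.

For $i<m$, this shows that $Y_i\dashrightarrow Y_{i+1}$ is an isomorphism near $P$, and completes the induction. For $i=m$ it contradicts $\dim Z_m<\dim Y$. Hence $Z_m$ is a point, and $-(K_{Y_m}+\Gamma_m)$ is ample.

The pair $(Y_m,\Gamma_m)$ is $\delta$-lc. Let $q$ be sufficiently large and divisible, and let $A$ be a general member of $|-q(K_{Y_m}+\Gamma_m)|$. Then $A$ avoids $P$, and
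\[
(X',\Delta')=\left(Y_m,\Gamma_m+\tfrac1qA\right)
\]
has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We may discard the components of $B$ which do not meet $P$.

\medskip
\noindent\emph{Step 1. We reduce to the case where $(X,\Delta)$ is klt and $\Delta$ is big.}

Suppose that $(X,\Delta)$ is not klt. On a log resolution $\mu\colon W\rightarrow X$, write
\[
\mu^*(K_X+\Delta)=K_W+\Gamma_W+S_W-G_W.
\]
Here the three divisors are effective and no two have a common component, the coefficients of $\Gamma_W$ are less than one, and those of $S_W$ are at least one. The divisor $G_W$ is $\mu$-exceptional. Let $\pi\colon(Y,\Gamma)\rightarrow X$ be the log canonical model of the klt pair $(W,\Gamma_W)$ over $X$. Let $S$ and $G$ be the push-forwards of $S_W$ and $G_W$ to $Y$.

The divisor $G-S$ is ample over $X$, and $\pi_*(S-G)\geq0$. The negativity lemma \cite[Lemma 3.39]{KM98} gives $S-G\geq0$, so $G=0$. Hence
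\[
K_Y+\Gamma+S=\pi^*(K_X+\Delta).
\]
Since $(Y,\Gamma)$ is klt and $(X,\Delta)$ is not, we have $S\neq0$.

Over $X\setminus\Nklt(X,\Delta)$ the divisor $S_W$ vanishes, so there $K_W+\Gamma_W$ is relatively $\qq$-linearly equivalent to the effective exceptional divisor $G_W$. Thus $\pi$ is an isomorphism over this open set, which contains $P$, and there $S=0$ and $\Gamma=\Delta$.

We apply Proposition~\ref{prop:mmp} with $\Lambda=\Gamma+S$, the strict transform of $B$, and any $\delta\in(0,1)$ for which $(Y,\Gamma)$ is $\delta$-lc. We replace $(X,\Delta)$ by the resulting pair, and $B$ by its strict transform. Nothing changes near $P$, so the hypotheses still hold with the same $\ell$ and $\epsilon$.

\medskip
\noindent\emph{Step 2. We extract the divisors of small log discrepancy.}

Now $X$ is of Fano type. Let $N=N(n,\ell)$ be as in Lemma~\ref{lem:complement}. Fix an integer $m>\max\{N,1/\epsilon\}$ and set $\delta=1/m$. If $(X,\Delta)$ is $\delta$-lc, we take $(X',\Delta')=(X,\Delta)$. Assume that it is not.

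Since $(X,\Delta)$ is klt, only finitely many prime divisors over $X$ have log discrepancy less than $\delta$. By \cite[Corollary 1.4.3]{BCHM10}, there is a projective birational morphism $\nu\colon V\rightarrow X$, with $V$ $\qq$-factorial, whose exceptional divisors are exactly the exceptional ones among them. Write $K_V+\Delta_V=\nu^*(K_X+\Delta)$. Then $\Delta_V\geq0$, and $V$ is of Fano type \cite[2.13]{Bir19}.

Let $\Theta$ be the sum of the prime divisors whose coefficient in $\Delta_V$ exceeds $1-\delta$. Because $\delta<\epsilon$, the closed set $\nu(\Theta)$ does not meet $P$. Let $\Gamma_V$ be obtained from $\Delta_V$ by lowering the coefficient of each component of $\Theta$ to $1-\delta$, and put $S_V=\Delta_V-\Gamma_V$. Then $\Supp S_V=\Theta$.

The pair $(V,\Gamma_V)$ is $\delta$-lc. For divisors on $V$ this holds by construction. For a divisor $E$ which is exceptional over $V$, we have $a_E(V,\Gamma_V)\geq a_E(X,\Delta)\geq\delta$.

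\medskip
\noindent\emph{Step 3. We make these divisors lc places.}

The strict transform $B_V$ of $B$ has no component in common with $\Theta$, since every component of $B$ meets $P$. So Lemma~\ref{lem:complement} applies to
\[
D=B_V+\left(1-\tfrac1m\right)\Theta\leq\Delta_V.
\]
It gives an lc pair $(V,\Lambda_V)$ with $\Lambda_V\geq D$ and $N(K_V+\Lambda_V)\sim0$. The coefficients of $\Lambda_V$ lie in $\frac1N\mathbb{Z}$, and $m>N$. Hence every component of $\Theta$ has coefficient one in $\Lambda_V$.

\medskip
\noindent\emph{Step 4. We conclude.}

Let $(Y,\Gamma)$ be the log canonical model of $(V,\Gamma_V)$ over $X$. It is $\delta$-lc. Over $X\setminus\nu(\Theta)$ the divisor $K_V+\Gamma_V$ is the pull-back of $K_X+\Delta$. So over this open set, which contains $P$, the pair $(Y,\Gamma)$ is isomorphic to $(X,\Delta)$.

Let $S$ and $\Lambda$ be the push-forwards of $S_V$ and $\Lambda_V$ to $Y$. The pair $(Y,\Gamma+S)$ is crepant to $(X,\Delta)$, which is not $\delta$-lc, so $S\neq0$. The pair $(Y,\Lambda)$ is crepant to $(V,\Lambda_V)$, so it is lc. Moreover, $\Lambda$ is at least the strict transform of $B$, and it has coefficient one along every component of $S$. Proposition~\ref{prop:mmp} now gives $(X',\Delta')$. The last assertion of the theorem follows from Theorem~\ref{thm:bab}.
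\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:birational}]
Since $-K_X$ is nef and big, there is an effective $\qq$-Cartier divisor $G$ such that $-K_X-sG$ is ample for all small rational $s>0$. Choose such an $s$ for which $(X,2sG)$ is lc at $x$. Then $(X,sG)$ is $\frac\epsilon2$-lc at $x$. Choose an effective divisor $A\sim_\qq-K_X-sG$ which avoids $x$. Theorem~\ref{thm:pairs} applies with $\Delta=sG+A$, $P=\{x\}$ and $B=0$, and proves the theorem. The corollary follows, because $X$ is birational to $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Lemma~\ref{lem:complement} with $D=0$ to a small $\qq$-factorialization of $X$, and push forward. We obtain an lc pair $(X,\Lambda)$ with $N(K_X+\Lambda)\sim0$, where $N=N(n,1)$. The divisor $\Lambda\sim_\qq-K_X$ is big.

An exceptional point of $X$ which lies in $\Nklt(X,\Lambda)$ is an isolated point of this set. The non-klt locus of a projective lc pair with $K_X+\Lambda\sim_\qq0$ has at most two connected components; see \cite[Proposition 4.37]{Kol13} or \cite[Theorem 1.1]{FS23}. So there are at most two such points.

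At every other exceptional point the pair $(X,\Lambda)$ is klt, and hence $\frac1N$-lc. Let $P$ be any non-empty finite set of these points. By Theorem~\ref{thm:pairs}, with $\Delta=\Lambda$ and $B=0$, a neighborhood of $P$ is isomorphic to an open subset of a member of a bounded set which depends only on $n$. Lemma~\ref{lem:family} bounds the cardinality of $P$, which proves (1). We may then take $P$ to consist of all these points, which proves (2).
\end{proof}

\begin{remark}
In Theorem~\ref{thm:pairs}, the $\epsilon$-lc condition is imposed on the pair $(X,\Delta)$. We do not know whether Theorem~\ref{thm:main} holds for all varieties of Fano type when only $X$ is assumed to be $\epsilon$-lc at $x$. The proof does not cover the case where every boundary $\Delta\sim_\qq-K_X$ has a log discrepancy close to zero, or negative, at $x$. By Theorem~\ref{thm:count}, this concerns at most two points of $X$.
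\end{remark}

\section{Singularities which occur on no Fano variety}\label{sec:non-occurrence}

In this section we prove Theorem~\ref{thm:non-occurrence}. We keep the notation of Example~\ref{ex:main}. To show that $0\in X_k$ is exceptional, we degenerate it to the cone $X_0$. Testing exceptionality on the weighted leading term goes back to Prokhorov \cite{Pro00} and Ishii--Prokhorov \cite{IP01}. We include the argument, since we need it for every germ which is formally isomorphic to $0\in X_k$.

\begin{lemma}\label{lem:cone}
Let $h$ be a non-zero regular function on $X_0$, homogeneous of weight $d>0$. Then $(X_0,\frac1d\divi h)$ is klt away from the origin. Moreover, $X_0$ is klt.
\end{lemma}

\begin{proof}
Put $g=y^2(y^3+z^3)$ and
\[
V=\{u_1+\dots+u_{n-1}+g=0\}\simeq\af^n.
\]
Let $U_i=\{u_i=0\}$ and $U=\sum_iU_i$. The formulas $u_i=x_i^{a_i}$ define a finite morphism $p\colon X_0\rightarrow V$, and
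\[
K_{X_0}=p^*(K_V+\Delta_V),\qquad\text{where}\quad\Delta_V=\sum_i\left(1-\frac1{a_i}\right)U_i.
\]

The integers $5,a_1,\dots,a_{n-1}$ are pairwise coprime, so the weight of a monomial determines its exponent of $x_i$ modulo $a_i$. Hence $h^Q=p^*h_V$ for a polynomial $h_V$ in the coordinates $u_2,\dots,u_{n-1},y,z$ of $V$. It is homogeneous of degree $d$ for the grading with $\deg u_i=5$ and $\deg y=\deg z=1$, so its ordinary degree is at most $d$. Therefore
\[
D=\frac1{Qd}\divi h_V
\]
has multiplicity at most $1/Q$ at every point, and $p^*D=\frac1d\divi h$. By \cite[Proposition 5.20]{KM98}, it suffices to show that $(V,\Delta_V+D)$ is klt away from the origin.

For each $j$, the pair $(V,U-\frac12U_j)$ is lc away from the origin. Indeed, where some $u_i$ does not vanish, we can eliminate $u_i$, and we see that $U$ has simple normal crossings. Where all the $u_i$ vanish, we apply inversion of adjunction along $\bigcap_{i\neq j}U_i\simeq\af^2$. This reduces the claim to the pair $(\af^2,\frac12\divi g)$, which is lc away from the origin because $g$ has multiplicity at most two there.

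Set $a=a_{n-1}$ and $\lambda=\frac2{3a}$. Let $c_i$ be the coefficient of $U_i$ in $\frac1{1-\lambda}\Delta_V$. Since $1/a_i\geq\lambda$, we have $c_i\leq1$ for every $i$. Moreover,
\[
c_1+c_{n-1}=\frac{\frac32-\frac1a}{1-\frac2{3a}}=\frac32.
\]
So $\frac1{1-\lambda}\Delta_V$ is at most a convex combination of $U-\frac12U_1$ and $U-\frac12U_{n-1}$. Hence $(V,\frac1{1-\lambda}\Delta_V)$ is lc away from the origin.

On the other hand, $Q\geq2a$, so $\frac1\lambda D$ has multiplicity at most $\frac34$ at every point. Thus $(V,\frac1\lambda D)$ is klt. The first assertion follows from
\[
\Delta_V+D=(1-\lambda)\cdot\frac{\Delta_V}{1-\lambda}+\lambda\cdot\frac D\lambda.
\]

In particular, $X_0$ has rational singularities away from the origin. By \eqref{eq:weights}, the sum of the weights of the variables exceeds the weight of $F_0$. So the origin is a rational singularity as well \cite{Fle81}. Being Gorenstein, $X_0$ is canonical.
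\end{proof}

\begin{proposition}\label{prop:exceptional}
Let $k\geq6$, and let $x$ be a point of a normal variety $X$ such that $\widehat\oo_{X,x}\simeq\widehat\oo_{X_k,0}$. Then $x\in X$ is a canonical exceptional singularity.
\end{proposition}

\begin{proof}
By \cite[Corollary 2.6]{Art69}, the two germs have a common \'etale neighborhood. If this neighborhood is canonical and exceptional, then so is $x\in X$. Hence we may assume that $X$ is affine and \'etale over $X_k$, and that $x$ is the only point over the origin.

Consider the hypersurface
\[
\mathcal{X}_k=\{F_0+t^{(k-5)Q}z^k=0\}\subset\af^{n+1}\times\af^1_t.
\]
Multiplying each coordinate of $\af^{n+1}$ by $t$ raised to its weight defines a morphism $\mathcal{X}_k\rightarrow X_k$. This morphism is invariant under the $\cc^*$-action in which $t$ has weight $-1$. Let $\mathcal{X}=\mathcal{X}_k\times_{X_k}X$. It is a normal Gorenstein variety with a $\cc^*$-action, and its fiber over $t=0$ is $X_0$. The natural morphism $\rho\colon\mathcal{X}\rightarrow X\times\af^1$ is an isomorphism over $t\neq0$. By adjunction and \eqref{eq:weights},
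\begin{equation}\label{eq:discrepancy}
K_{\mathcal{X}}=\rho^*K_{X\times\af^1}+X_0.
\end{equation}

The closure of $\{x\}\times\cc^*$ in $\mathcal{X}$ passes through the origin of $X_0$. By Lemma~\ref{lem:cone} and inversion of adjunction \cite[Theorem 5.50]{KM98}, the variety $\mathcal{X}$ is klt near $X_0$. So $X$ is klt at $x$. It is canonical there, because it is Gorenstein.

Now let $(X,B')$ be a pair which is lc at $x$. After shrinking $X$ we may write $B'=c\divi h$, with $c>0$ and $h$ a regular function, and we may assume that $h(x)=0$. Write $\rho^*h=t^d\tilde h$, where $d>0$ and $\tilde h$ does not vanish identically on $X_0$. Since $\rho^*h$ is invariant, $h_0=\tilde h|_{X_0}$ is homogeneous of weight $d$. By \eqref{eq:discrepancy},
\[
0\leq a_{X_0}\left(X\times\af^1,\,B'\times\af^1+X\times\{0\}\right)=1-cd.
\]
So $c\leq1/d$, and $(X_0,c\divi h_0)$ is klt away from the origin by Lemma~\ref{lem:cone}. By inversion of adjunction, $(\mathcal{X},c\divi\tilde h)$ is klt near $X_0\setminus\{0\}$.

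Suppose that $\Nklt(X,B')$ contains an irreducible curve $C$ through $x$. The closure of $C\times\cc^*$ in $\mathcal{X}$ is then a surface contained in $\Nklt(\mathcal{X},c\divi\tilde h)$. It contains the origin of $X_0$, so it meets the Cartier divisor $X_0$ in a curve. This contradicts the previous paragraph. Hence $(X,B')$ is klt on a punctured neighborhood of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non-occurrence}]
Let $\mathcal{F}$ be the bounded set of normal varieties given by Theorem~\ref{thm:main} for $\epsilon=1$, and let $C$ be the constant of Lemma~\ref{lem:family}. Suppose that $X$ is a normal projective variety with $-K_X$ nef and big, and that $x\in X$ is formally isomorphic to $0\in X_k$. By Proposition~\ref{prop:exceptional}, the point $x$ is a $1$-lc exceptional singularity. Hence it lies on a member of $\mathcal{F}$, and its Tjurina number is at most $C$. By Example~\ref{ex:main}, this gives $k\leq C+1$.

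So $0\in X_k$ has the required property for every $k\geq\max\{6,C+2\}$. The constant $C$ comes from Theorem~\ref{thm:bab} and is not explicit.
\end{proof}

\end{document}
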